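\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\newtheorem*{thme}{Theorem E}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{ooze}{Oozing Conjecture}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\KK}{\mathbb K}
\newcommand{\Moore}{\mathbb S/2}
\newcommand{\BB}{\mathbf B}
\newcommand{\cI}{\mathscr I}
\newcommand{\cO}{\mathcal O}
\newcommand{\trf}{\operatorname{trf}}
\newcommand{\wk}{\widetilde\kappa}

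\title[The oozing problem for infinite groups]{Closed manifold surgery obstructions and the oozing problem for infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the codimension $j$ Arf invariants of a group of finite virtual cohomological dimension vanish for all large $j$, even for surgery up to simple homotopy equivalence. For surgery up to homotopy equivalence, the Oozing Conjecture becomes true when homological degree is replaced by stable Postnikov degree, and it then holds with the bound $d+3$ for every group acting properly on a contractible $d$-complex. In contrast, the signature obstructions of a virtually free group can be non-trivial in infinitely many codimensions.
\end{abstract}

\maketitle

\section{Introduction}

To classify the manifolds in a homotopy type by the surgery exact sequence \cite{Wall70}, one must know which degree one normal maps between \emph{closed} manifolds have a non-zero surgery obstruction. For oriented manifolds with fundamental group $G$, these obstructions are computed by the assembly map
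$$A^U_G\colon BG_+\wedge \LL \to \LL^U(\Z G)$$
(see \cite{Ran92}). Here $\LL$ is the periodic quadratic $L$-spectrum of the integers. The decoration is $U=s$ for surgery up to simple homotopy equivalence, and $U=h$ for surgery up to homotopy equivalence.

\smallskip
Throughout the paper all spectra and $L$-groups are localized at $2$, and $H=H\Z_{(2)}$. Refining work of Wall, Taylor and Williams \cite{TW} used a splitting
$$\LL\simeq \bigvee_{i\in\Z}\bigl(\Sigma^{4i}H\vee \Sigma^{4i+2}H\F_2\bigr)$$
to express each closed manifold obstruction in terms of characteristic classes and the universal homomorphisms
$$\cI^U_j(G)\colon H_j(G;\Z_{(2)})\to L^U_j(\Z G),\qquad \kappa^U_j(G)\colon H_j(G;\F_2)\to L^U_{j+2}(\Z G).$$
These are induced by restricting $A^U_G$ to the summands $H$ and $\Sigma^2H\F_2$. We call the second restriction the \emph{Arf assembly map}, and $\kappa_j$ the \emph{codimension $j$ Arf invariant}. The oozing problem asks in which degrees the universal homomorphisms can be non-zero.

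\smallskip
For finite groups $\pi$, an example of Cappell and Shaneson \cite{CS} has $\kappa^h_3\neq 0$, and this was long expected to be the last case.

\begin{ooze} If $\pi$ is finite, then $\kappa^h_j(\pi)=0$ for all $j>3$.
\end{ooze}

Hambleton, Milgram, Taylor and Williams \cite{HMTW} (see also \cite{Mil}) proved that $\cI^h_j(\pi)=0$ for $j>0$, and that $\kappa^h_j(\pi)=0$ unless $j\leq 3$ or $j$ is a power of $2$. Hambleton and \"Unl\"u \cite{HU} recently disproved the conjecture by finding a $2$-group with $\kappa^h_4\neq0$.

\smallskip
Much less is known for infinite groups. Weinberger \cite{Wei} constructed finitely presented groups with \emph{infinite ooze}. We borrow this phrase to mean that the universal homomorphisms are non-zero in infinitely many degrees. A group of finite cohomological dimension obviously has finite ooze. However, a group of finite \emph{virtual} cohomological dimension with $2$-torsion has mod $2$ homology in infinitely many degrees, and then the question is a real one. The Farrell--Jones conjecture \cite{FJ} does not answer it, since it describes the target of $A_G$ and not the image of $H_*(BG;\LL)$. Neither do the vanishing theorems for finite groups, since they are statements about homotopy groups and do not survive the passage to homotopy colimits.

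\smallskip
Let $d(G)$ be the least dimension of a contractible $G$-CW complex with finite stabilizers. We study the oozing problem for all groups with $d(G)<\infty$. The main results are:
\begin{enumerate}
\item The Arf invariants of $G$ vanish in all large codimensions, if the stabilizers have bounded order (Theorem A).
\item A Postnikov form of the Oozing Conjecture holds for finite groups, with the conjectured bound $3$, and for all groups with the bound $d(G)+3$ (Theorems B and C).
\item The degrees in which the universal homomorphisms can be non-zero are restricted by their binary expansions (Corollary D).
\item There is a finitely generated virtually free group with infinite ooze (Theorem E).
\end{enumerate}

\begin{remark}
Our starting point is the idea, due to \cite{HMTW} and exploited further in \cite{HU}, of lifting the $\kappa_j$ to the $L$-theory of $\Z[(1+\sqrt5)/2]$. We also lift the signature summands, using $\Z[(1+\sqrt{-3})/2]$. The calculations are then made natural at the level of spectra, by comparing $L$-theory with the Tate spectra of Postnikov sections of algebraic $K$-theory. The comparison map is due to Weiss and Williams \cite{WW}. A related use of it, for signatures of fibrations, appears in \cite{RW}.
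\end{remark}

\subsection{Results for surgery up to simple homotopy equivalence}

\begin{thma}
Suppose that $G$ acts on a finite-dimensional contractible $G$-CW complex with stabilizers of bounded finite order. Then $\kappa^s_j(G)=0$, and hence $\kappa^h_j(G)=0$, for all sufficiently large $j$.
\end{thma}

\begin{remark}\label{rem:bound}
The hypothesis holds for groups of finite virtual cohomological dimension, such as arithmetic groups, mapping class groups and $\mathrm{Out}(F_n)$. It also holds for groups with a cocompact classifying space for proper actions, such as hyperbolic and CAT(0) groups. The bound is explicit. For example, if $G$ acts smoothly, properly and effectively on a contractible $m$-manifold, then $\kappa^s_j(G)=0$ for $j>m(m+3)/2$.
\end{remark}

\subsection{Results on the Oozing Conjecture}
We write $\BB(G)=\Sigma^\infty BG_+$, and use $\tau_{\leq m}$ and $\tau_{>m}$ for Postnikov sections and connected covers. A map is \emph{divisible by $2^r$} if it is homotopic to $2^r$ times another map. A construction is \emph{natural in $\pi$} if it is coherently natural in the connected groupoid $B\pi$.

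\begin{thmb}
Let $r\geq1$. For finite groups $\pi$, the restriction of $A^h_\pi$ to $\tau_{>2r+1}\BB(\pi)\wedge\LL$ is divisible by $2^r$, naturally in $\pi$. In particular, the Arf assembly map factors naturally through $(\tau_{\leq3}\BB(\pi))\wedge\Sigma^2H\F_2$.
\end{thmb}

\begin{remark}
The Oozing Conjecture predicted a factorization, on homotopy groups, through $\Sigma^2\tau_{\leq3}(\BB(\pi)\wedge H\F_2)$. Theorem B says that one should truncate \emph{before} taking homology. This retains the Steenrod operations on classes of low degree. The counterexample of \cite{HU} is detected by such an operation, namely the fourth power of a class of degree one.
\end{remark}

Naturality allows us to pass to infinite groups.

\begin{thmc}
Let $G$ be any group with $d=d(G)<\infty$, and let $r\geq1$. Then the restriction of $A^h_G$ to $\tau_{>d+2r+1}\BB(G)\wedge\LL$ is divisible by $2^r$. In particular, the Arf assembly map factors through $(\tau_{\leq d+3}\BB(G))\wedge\Sigma^2H\F_2$.
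\end{thmc}

Let $\alpha(j)$ denote the number of ones in the binary expansion of $j$.

\begin{cord}
Let $d=d(G)<\infty$.
\begin{enumerate}
\item Let $P$ be a closed stably parallelizable manifold with fundamental group $G$ and dimension $n>d+3$. Then the product of $P$ with the Kervaire normal map has zero obstruction in $L^h_{n+2}(\Z G)$.
\item If $\alpha(j)>d+3$, then $\kappa^h_j(G)=0$.
\item If $r\geq1$ and $\alpha(j+2)>d+2r+3$, then $\cI^h_j(G)$ vanishes on all elements killed by $2^r$.
\end{enumerate}
If $G$ is as in Theorem \textup{A}, then $\alpha(j+2)$ is bounded on the set of $j$ with $\cI^h_j(G)\neq0$. In particular, this set has density zero.
\end{cord}

\begin{remark}
For finite groups the bound $3$ is best possible, since the manifold $S^3/Q_8$ used in \cite{CS} is parallelizable. In general $d+3$ is within $2$ of the best bound. Indeed, the product of the Kervaire normal map with the torus $T^{d+1}\to B(\Z/2\times\Z^d)$ has non-zero obstruction, by the Shaneson--Ranicki splitting.
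\end{remark}

\subsection{Results for the signature homomorphisms}
Although $\cI^h_j$ vanishes for all finite groups when $j>0$, the analogue of Theorem A for $\cI_j$ is already false for $d(G)=1$. Let $\pi$ be the group of upper unitriangular $3\times3$ matrices over $\Z/2^e$, let $\mu$ be its centre, and put $G_e=\pi*_\mu\pi$.

\begin{thme}
If $k$ is odd and $\alpha(k)\leq e-4$, then $\cI^h_{2k}(G_e)\neq0$. In particular, the virtually free group $G_6$ has $\cI^h_j\neq0$ and $\cI^s_j\neq0$ for $j=2^l+2$ and every $l\geq2$.
\end{thme}

This also shows that the bound in Corollary D(iii) must depend on $r$.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Lifting to quadratic extension rings}\label{sec:lift}

In this section and the next, ring and module spectra are taken in the homotopy category. We use the standard products in $L$-theory (see \cite{Ran92}, \cite{LM}). Thus the symmetric $L$-spectrum $\LL^\bullet(R)$ of a commutative ring with involution is a commutative ring spectrum, and the assembly maps for $R$ are $\LL^\bullet(R)$-linear. We need only one property of the splitting of $\LL$, which is contained in the product formulas of \cite[\S1]{TW}: there is a ring map $H\to\LL^\bullet(\Z)$ for which the splitting is $H$-linear. Let $\kappa\colon\Sigma^2H\F_2\to\LL$ be the inclusion of the summand.

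\smallskip
For $D=5$ or $D=-3$, let $\theta=(1+\sqrt D)/2$, and let $R=R_D=\Z[\theta]$ with the Galois involution. This is a principal ideal domain with $R/2=\F_4$. Since $\theta+\bar\theta=1$, the quadratic and symmetric $L$-theories of any group ring $R\pi$ agree.

The linear form $\lambda(a+b\theta)=b$ satisfies $\lambda(\bar x)=-\lambda(x)$, and the pairing $\lambda(xy)$ on $R$ is unimodular. Composing forms with $\lambda$ therefore defines an $\LL^\bullet(\Z)$-linear transfer
$$\trf\colon\Sigma^2\LL^h(R\pi)\to\LL^h(\Z\pi),$$
and similarly for the projective spectra $\LL^p$. It is natural in $\pi$, and so it commutes with assembly.

\begin{lemma}\label{lem:witt}
The rank gives an isomorphism $L^h_0(R_5)\cong\Z/2$, and $L^h_2(R_5)=0$.
\end{lemma}

\begin{proof}
A lagrangian over $\Q(\sqrt5)$ meets a unimodular lattice in a lagrangian, so both groups inject into the Witt groups of the field. Hermitian forms over the real quadratic field $\Q(\sqrt5)$ are classified by their rank and their determinant modulo norms \cite[Ch.~10]{Sch}. Both $-1=\theta\bar\theta$ and $5$ are norms. A unimodular hermitian form has determinant $\pm1$, which proves the first claim.

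A unimodular skew-hermitian form reduces modulo $\sqrt5$ to a symplectic form, so it has even rank $2k$. After scaling by $\sqrt5$ it is a hermitian form of determinant $\pm5^k$, and is therefore hyperbolic over the field.
\end{proof}

\begin{lemma}\label{lem:section}
The transfer of the form $\langle1\rangle\in L^h_0(R_5)$ has Arf invariant one. Moreover, the map
$$\trf\colon\Sigma^2\LL^h(R_5)\vee\Sigma^2\LL^h(R_{-3})\to\LL$$
has a section.
\end{lemma}

\begin{proof}
The form $\langle1\rangle$ has the quadratic refinement $\theta\bar xy$. Its transfer has the quadratic function $x\mapsto x\bar x\pmod2$. This is non-zero on all three non-zero elements of $\F_4$, so the Arf invariant is one.

The lattice $E_8$ has a fixed point free isometry of order three, which makes it a free $R_{-3}$-module. Its form is then $\lambda\circ h$ for a unique unimodular skew-hermitian form $h$. So $E_8$ is the transfer of a class in $L^h_2(R_{-3})$.

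The spectra $\LL^h(R)$ are $H$-modules, and $\langle1\rangle$ has order two by Lemma \ref{lem:witt}. Hence these two classes and their periodic translates extend to a map from $\bigvee(\Sigma^{4i}H\vee\Sigma^{4i+2}H\F_2)$ to the source of $\trf$. Its composite with $\trf$ is an equivalence, and a section results.
\end{proof}

The next result is a multiplicative form of the lifting in \cite[Theorem 1.16]{HMTW}.

\begin{lemma}\label{lem:ring}
There is a ring map $\wk\colon H\F_2\to\LL^h(R_5)$ with $\trf\circ\Sigma^2\wk\simeq\kappa$.
\end{lemma}

\begin{proof}
Put $E=\LL^h(R_5)$. We have $H\F_2=H\wedge\Moore$, where $\Moore$ is the Moore spectrum. An $H$-linear map out of $H\F_2$ is therefore the same as a map out of $\Moore$. Since $2=0$ in $\pi_0E$, the unit extends over $\Moore$, and this defines an $H$-linear map $\wk$. The maps $\trf\circ\Sigma^2\wk$ and $\kappa$ agree on the bottom cell of $\Sigma^2\Moore$ by Lemma \ref{lem:section}. As $\pi_3\LL=0$, they are homotopic.

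For multiplicativity we must compare two $(H\wedge H)$-linear maps $H\F_2\wedge H\F_2\to E$. Their difference is a class in
$$E^0(\Moore\wedge\Moore)\cong\pi_0E\oplus(\pi_1E)^2\oplus\pi_2E$$
which vanishes on both copies of $\Moore$, because $\wk$ is unital. It therefore lies in $\pi_2E$, which is zero by Lemma \ref{lem:witt}.
\end{proof}

\section{The proof of Theorem A}

Homology in this section has $\F_2$ coefficients. Let $C$ be the group of order two, and let $e_a\in H_a(C)$ be the generator. Call a homology class of a space $Y$ \emph{negligible} if it is a sum of classes
$$f_*(e_a\times z),\qquad a\geq2,$$
where $Z$ is any space, $z\in H_*(Z)$, and $f\colon BC\times Z\to Y$ is any map. The image of a negligible class under a map is negligible. We show that the Arf invariants vanish on these classes, and then that all classes of large degree are negligible.

\begin{proposition}\label{prop:negligible}
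For any group $G$, the homomorphisms $\kappa^s_j(G)$ vanish on negligible classes.
\end{proposition}

\begin{proof}
Consider $f_*(e_a\times z)$. If $a$ is odd, then $e_a$ is the Pontryagin product of $e_{a-1}$ and $e_1$. Replacing $Z$ by $BC\times Z$ in that case, we may assume that $a>0$ is even. By naturality, the composite of $A^s_G$ with $f$ factors as
$$BC_+\wedge\LL\wedge Z_+\xrightarrow{A^s_C\wedge1}\LL^s(\Z C)\wedge Z_+\longrightarrow\LL^s(\Z G).$$
Regard $e_a$ as an $H\F_2$-linear map $\Sigma^aH\F_2\to BC_+\wedge H\F_2$. It suffices to show that the composite of $\Sigma^2e_a$ with the Arf assembly map of $C$ is null as a map of spectra.

We have $\LL^s(\Z C)\simeq\LL^p(\Z C)$, since $\mathrm{Wh}(C)=\widetilde K_0(\Z C)=0$. Let $R=R_5$. By Lemma \ref{lem:ring}, the composite in question is obtained by applying $\trf$ to
$$\Sigma^aH\F_2\xrightarrow{e_a}BC_+\wedge H\F_2\xrightarrow{1\wedge\wk}BC_+\wedge\LL^p(R)\longrightarrow\LL^p(RC).$$
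This map is $H\F_2$-linear because $\wk$ is a ring map. So it is determined by a single element $\xi\in L^p_a(RC)$. Since $a>0$, the augmentation sends $\xi$ to zero in $L^p_a(R)$.

The ring $RC$ is the pull-back of two copies of $R$ over $\F_4$, and one of the projections is the augmentation. The Mayer--Vietoris sequence of this square \cite[\S6.3]{Ran81} is
$$L^p_{a+1}(\F_4)\to L^p_a(RC)\to L^p_a(R)\oplus L^p_a(R)\to L^p_a(\F_4).$$
The involution on $\F_4$ is non-trivial. So its odd $L$-groups vanish, and its even $L$-groups are detected by the rank. By Lemma \ref{lem:witt}, the map $L^p_a(R)\to L^p_a(\F_4)$ is injective. Hence the augmentation is injective on $L^p_a(RC)$, and $\xi=0$.
\end{proof}

The following argument is due to Duflot \cite{Duf}. Compare the detection theorems of Henn, Lannes and Schwartz \cite{HLS}.

\begin{lemma}\label{lem:duflot}
Let $\Delta=(\Z/2)^n$ act smoothly on a manifold $W$ of dimension $N$. Then every class in $H_j(W_{h\Delta})$ with $j>N+n$ is negligible.
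\end{lemma}

\begin{proof}
For $V\leq\Delta$, let $W_V$ be the submanifold of points with stabilizer exactly $V$. A choice of complement to $V$ gives $(W_V)_{h\Delta}\simeq BV\times W_V/\Delta$. The normal representations of $V$ along $W_V$ have no trivial summand. Hence, on each component, the equivariant Euler class $\epsilon$ of the normal bundle restricts to a non-zero element of the polynomial ring $H^*(V)$. Filtering by degree in the second factor, we see that $\epsilon$ is not a zero divisor in $H^*(V)\otimes H^*(W_V/\Delta)$.

Add the strata one at a time, in order of increasing $|V|$. At each stage $W_V$ is closed in the open set $W'$ built so far. A class in $H^*_\Delta(W')$ which vanishes on $W'-W_V$ is the Gysin image of some $v\in H^*_\Delta(W_V)$. Its restriction to $W_V$ is $\epsilon v$, and if this is zero then $v=0$. By induction, the map $H^*_\Delta(W)\to\prod_VH^*_\Delta(W_V)$ is injective.

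Dually, $H_j(W_{h\Delta})$ is spanned by the images of classes $e_{a_1}\times\dots\times e_{a_k}\times z$, where $k\leq n$ is the rank of some $V$, and $z\in H_i(W_V/\Delta)$ with $i\leq N$. If $j>N+n$, then at least one of $a_1,\dots,a_k$ is $\geq2$.
\end{proof}

\begin{proof}[The proof of Theorem A]
Let $X$ be the given complex, so that $X_{hG}\simeq BG$. It is finite-dimensional with stabilizers of bounded order. By L\"uck--Oliver \cite[Corollary 2.7]{LO}, it therefore carries a $G$-vector bundle whose fibres are faithful representations of the stabilizers. Let $n$ be the real rank of this bundle, and choose an invariant metric. Put
$$m=\dim X+n(n-1)/2,\qquad N=2^n(2m+1).$$
By Proposition \ref{prop:negligible}, it is enough to show that every $x\in H_j(G)$ with $j>N+n$ is negligible.

The class $x$ comes from $(X_0)_{hG}$ for some cocompact subcomplex $X_0$. The group $G$ acts freely on the orthonormal frame bundle $\mathit{Fr}$ over $X_0$. The quotient $Y=G\backslash\mathit{Fr}$ is a compact $O(n)$-space of dimension $\leq m$. It is built from finitely many cells $D^i\times K\backslash O(n)$ with $K$ finite. Let $\Delta\subset O(n)$ be the diagonal subgroup. Then
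$$Y_{h\Delta}\simeq(\mathit{Fr}/\Delta)_{hG}\to(X_0)_{hG}$$
is the flag bundle of a real vector bundle, so it is surjective on mod $2$ homology.

The space $Y$ embeds in $\R^{2m+1}$. Hence it embeds equivariantly in the $N$-dimensional representation $\mathrm{Map}(\Delta,\R^{2m+1})$. Its cell structure makes it a $\Delta$-ANR, so it is an equivariant retract of an invariant open neighbourhood $W$. Thus $x$ is the image of a class in $H_j(W_{h\Delta})$, and Lemma \ref{lem:duflot} applies.
\end{proof}

For the bound in Remark \ref{rem:bound}, use the tangent bundle of the $m$-manifold. Then $G\backslash\mathit{Fr}$ is itself a smooth manifold of dimension $m(m+1)/2$, and we apply Lemma \ref{lem:duflot} to it with $n=m$.

\section{The round $L$-theory of $R\pi$}

In this section $\pi$ is finite, and $R$ is either of the rings of Section \ref{sec:lift}.

For a ring $A$ with involution, let $\KK(A)$ be the connective $K$-theory spectrum of finitely generated free $A$-modules, with $C_2$ acting by duality. Weiss and Williams \cite{WW} defined a map to the Tate spectrum
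$$\Xi\colon\LL^h(A)\to\KK(A)^{tC_2}.$$
It is a natural transformation of functors on Poincar\'e categories \cite{CDH}. For group rings it is therefore natural in our sense. We define
$$F_m(A)=\operatorname{fib}\bigl(\LL^h(A)\to(\tau_{\leq m}\KK(A))^{tC_2}\bigr).$$
If $A$ is an order, we define $F'(A)$ in the same way, using the quotient of $\tau_{\leq1}\KK(A)$ in which $SK_1(A)=\ker\{K_1(A)\to K_1(\Q\otimes A)\}$ is killed. There are natural maps $F_m(A)\to F'(A)\to\LL^h(A)$ for $m\geq1$.

The map $\Xi$ induces the Rothenberg sequences. So the homotopy groups of $F_0$, $F_1$ and $F'$ are the round $L$-groups \cite{HRT} with torsions in $K_1$, $0$ and $SK_1$ respectively. We write them as $L^K_*$, $L^S_*$ and $L^{SK}_*$; the last is Wall's $L^X_*$. The round groups are Morita invariant and preserve finite products.

Call a semisimple ring with involution \emph{unitary} if all its factors have type $U$ or $GL$. This means that the involution is non-trivial on the centre of every non-zero invariant factor. Here are the facts we need. The first two are due to Wall (see \cite{Wall74}, \cite[\S1]{Wall76} and the guide \cite{HT}).
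\begin{itemize}
\item[(a)] If $\Lambda$ is a $\Z$-order with $\Q\otimes\Lambda$ unitary, then
$$L^{SK}_*(\Lambda)\xrightarrow{\ \cong\ }\prod_qL^{SK}_*(\widehat\Lambda_q)\oplus L^S_*(\R\otimes\Lambda).$$
This is the arithmetic exact sequence, in which the third term $CL^S_*(\Q\otimes\Lambda)$ vanishes for types $U$ and $GL$.
\item[(b)] The groups $L^K_*$ of a $q$-adic order, or of a finite ring, are unchanged by dividing out the radical $J$. Both $L^K_*$ and $L^S_*$ vanish for finite unitary rings, and for all rings of type $GL$.
\item[(c)] \cite[Theorem 3.14]{Oli} If $S$ is the ring of integers in a finite extension of $\widehat\Q_q$, then $SK_1(S\pi)$ is a $q$-group.
\item[(d)] \cite[\S2.1]{IV} Let $\cO$ be the ring of Witt vectors of $\overline\F_2$, with Frobenius $\phi$. Let $\mathcal D$ be the image of $(\cO\pi)^\times$ in $K_1(\cO[1/2]\pi)$. If $S\subset\cO$ is the fixed ring of $\phi^2$, then the subgroup of $\mathcal D$ fixed by $\phi^2$ is $K_1(S\pi)/SK_1(S\pi)$. This extends the fixed point theorem of M.~Taylor.
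\end{itemize}

\begin{lemma}\label{lem:two}
$L^{SK}_*(\widehat R_2\pi)=0$.
\end{lemma}

\begin{proof}
The ring $\widehat R_2\pi/J$ is an algebra over $\F_4$ with its non-trivial involution, so it is unitary. Thus $L^K_*(\widehat R_2\pi)=0$ by (b). By the Rothenberg sequence, it remains to show that the Tate cohomology of $\mathcal N=K_1(\widehat R_2\pi)/SK_1(\widehat R_2\pi)$ is zero.

The ring $\widehat R_2$ is the fixed ring of $\phi^2$ in $\cO$. Let $\psi$ be the automorphism of $\mathcal D$ induced by $\sum a_gg\mapsto\sum\phi(a_g)g^{-1}$. Then $\psi^2=\phi^2$. In additive notation, (d) says that $\mathcal N=\ker(\psi^2-1)$, and $\psi$ restricts to the involution on $\mathcal N$.

The map $u\mapsto\phi^2(u)u^{-1}$ is surjective on $(\cO\pi)^\times$. Modulo $2$ this is Lang's theorem for the connected algebraic group $(\overline\F_2\pi)^\times$. A solution lifts by successive approximation, since $\phi^2-1$ is surjective on $\overline\F_2$. Hence $\psi^2-1$ is surjective on $\mathcal D$, and so are its factors $\psi+1$ and $\psi-1$.

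Now suppose that $x\in\mathcal N$ and $(\psi\mp1)x=0$. Write $x=(\psi\pm1)y$ with $y\in\mathcal D$. Then $(\psi^2-1)y=0$, so $y\in\mathcal N$. Both Tate groups therefore vanish.
\end{proof}

Let $p=|D|$, so that $R/(\sqrt D)=\F_p$ with the trivial involution. By (c), the group $SK_1(R\pi)$ maps to zero in $K_1(\F_p\pi)_{(2)}$. It also maps to zero in $K_1(\R\otimes R\pi)$. So change of rings gives the map in the next statement, which is a natural form of calculations made for $2$-groups in \cite[\S\S3--4]{HMTW}.

\begin{proposition}\label{prop:arith}
The natural map
$$F'(R\pi)\to F_1(\F_p\pi)\times F_1(\R\otimes R\pi)$$
is an equivalence. The second factor is zero for $D=5$, and is $F_1(\C\pi)$ for $D=-3$.
\end{proposition}

\begin{proof}
Put $\Lambda=R\pi$. The algebra $\Q\otimes\Lambda$ is unitary, since the involution changes the sign of the central unit $\sqrt D$. So (a) applies. The term for $q=2$ is zero by Lemma \ref{lem:two}.

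Let $q$ be odd. The map $K_1(\widehat\Lambda_q)\to K_1(\widehat\Lambda_q/J)$ is surjective. Its kernel is a pro-$q$ group, which contains $SK_1$ by (c). Then (b) and the Rothenberg sequences give $L^{SK}_*(\widehat\Lambda_q)\cong L^S_*(\widehat\Lambda_q/J)$. If $q\neq p$, then $\sqrt D$ is a unit in $\widehat\Lambda_q/J$. This ring is therefore unitary, and the term is zero. If $q=p$, then $\widehat\Lambda_p/J=\F_p\pi/J$, and the same argument identifies the term with $L^S_*(\F_p\pi)$.

Finally, $\R\otimes R_5\pi$ has type $GL$, while $\R\otimes R_{-3}=\C$ with complex conjugation.
\end{proof}

\section{The proofs of Theorems B and C}

We now compare the spectra $F_m$ for the two rings in Proposition \ref{prop:arith}. Let $k$ be $\overline\F_p$ or $\C$. Write $\widehat K$ for the $2$-completed connective $K$-theory of projective modules, and put $E=\widehat K(k)$.

By Quillen \cite{Qui} and Suslin \cite{Sus}, the positive $K$-groups of $k$ are $2$-divisible, and $\pi_*E=\widehat\Z_2[\beta]$ with $|\beta|=2$. So $I=\tau_{\geq2}E$ is an invertible $E$-module. The radical of $k\pi$ does not affect $2$-local $K$-theory, so $\pi_*\widehat K(k\pi)=K_0(k\pi)\otimes\pi_*E$. For $r\geq1$ it follows that
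$$M_r:=\bigl(\tau_{\geq2r}\KK(k\pi)\bigr)^\wedge_2\simeq\tau_{\geq2r+2}\widehat K(k\pi),\qquad M_{r+1}\simeq I\otimes_EM_r.$$
These equivalences are natural in $\pi$, and equivariant for duality and, when $k=\overline\F_p$, for Frobenius. Recall also that the $C_2$-Tate construction of a bounded below spectrum is unchanged by $2$-completion.

\subsection{The ramified prime}

\begin{lemma}\label{lem:finite}
For $p$ odd, the map $F_3(\F_p\pi)\to F_1(\F_p\pi)$ is null, naturally in $\pi$.
\end{lemma}

\begin{proof}
Let $k=\overline\F_p$, with the trivial involution and with Frobenius $\varphi$. For a spectrum $N$ with an action of $C_2\times\langle\varphi\rangle$, put $\Phi(N)=(N^{tC_2})^{h\varphi}$. This is a lax monoidal functor. By Quillen's calculation, $\tau_{\geq2r}\KK(\F_p\pi)$ is the fibre of $\varphi-1$ on $\tau_{\geq2r}\KK(k\pi)$. Hence $\Xi$ induces compatible natural maps
$$F_{2r-1}(\F_p\pi)\to\bigl(\tau_{\geq2r}\KK(\F_p\pi)\bigr)^{tC_2}\simeq\Phi(M_r).$$

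We claim that this map is an equivalence for $r=1$. Neither side is changed by dividing out the radical, so we may consider one minimal invariant factor $A$ of $\F_p\pi/J$. If $A$ is unitary, the source is zero by (b). The target is also zero, because $C_2$ permutes the simple factors of $k\otimes A$ freely. Otherwise $A$ is Morita equivalent to a finite field with the trivial involution and a sign $\pm1$. For such a field $\Xi$ is an equivalence, by the homotopy fixed point theorem \cite{BKSO}. This proves the claim.

It remains to show that $\Phi(M_2)\to\Phi(M_1)$ is naturally null. The inclusion $I\to E$ is adjoint to an equivariant map $E\to I^{-1}$, which defines an element
$$s\in\pi_0\Phi(I^{-1})$$
independent of $\pi$. Our map is multiplication by $s$, under the pairing $I^{-1}\otimes_EM_2\simeq M_1$. So it is enough to prove that $\pi_0\Phi(I^{-1})=0$.

The pointed map $Bk^\times\to\Omega^\infty E$ which sends a line $\ell$ to $[\ell]-1$ is $C_2$-equivariant, where $C_2$ acts on $k^\times$ by inversion. The $2$-completion of $Bk^\times$ is $K(\widehat\Z_2,2)$, with $C_2$ acting by $-1$. Hence $\beta$ is represented by an equivariant map $S^{1+\sigma}\to E$, where $\sigma$ is the sign representation. So $I\simeq S^{1+\sigma}\wedge E$ as a $C_2$-equivariant module. Using \cite{BKSO} again, we get
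$$(I^{-1})^{tC_2}\simeq\Sigma^{-1}E^{tC_2}\simeq\Sigma^{-1}\LL^h(k).$$
The groups $L^h_n(k)$ vanish unless $n\equiv0\pmod4$. Thus $\pi_0$ and $\pi_1$ of $(I^{-1})^{tC_2}$ are both zero, and therefore $\pi_0\Phi(I^{-1})=0$.
\end{proof}

\subsection{The infinite prime}
Now let $k=\C$, with complex conjugation. Suslin's equivalence $E\simeq ku^\wedge_2$ is induced by the change of topology on $GL_n(\C)$. Duality acts by $g\mapsto(g^*)^{-1}$, which fixes $U(n)$. So the equivalence is equivariant for the trivial action on $ku$. The standard calculation of the Tate spectrum $T=E^{tC_2}\simeq ku^{tC_2}$ gives
\begin{equation}\label{eq:tate}
\pi_*T=\Z[\beta]((t))/(2+\beta t)=\widehat\Z_2[t^{\pm1}],\qquad\beta=-2t^{-1}.
\end{equation}

\begin{lemma}\label{lem:infinite}
For $r\geq1$, the map $F_{2r+1}(\C\pi)\to F_1(\C\pi)$ is divisible by $2^r$, naturally in $\pi$.
\end{lemma}

\begin{proof}
The group $L^h_n(\C)$ is zero for $n$ odd. For $n$ even it is free on a form of rank one. The image of this form in $\pi_nT\cong\widehat\Z_2$ is a generator, because it has non-zero image in $\pi_n(\tau_{\leq0}E)^{tC_2}=\Z/2$. So $\Xi\colon\LL^h(\C)\to T$ is an equivalence modulo $2^r$. By Morita invariance, the natural map $F_1(\C\pi)\to M_1^{tC_2}$ is also an equivalence modulo $2^r$.

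The class $\beta$ is a homotopy fixed point. So $M_{r+1}\to M_1$ is equivariantly identified with $\beta^r\colon\Sigma^{2r}M_1\to M_1$. On Tate spectra it is multiplication by $\beta^r\in\pi_{2r}T$, which is divisible by $2^r$ by \eqref{eq:tate}. The composite
$$F_{2r+1}(\C\pi)\to F_1(\C\pi)\to F_1(\C\pi)/2^r\simeq M_1^{tC_2}/2^r$$
factors through $M_{r+1}^{tC_2}\to M_1^{tC_2}$, and is therefore naturally null. A null-homotopy lifts the first map through multiplication by $2^r$ on $F_1(\C\pi)$.
\end{proof}

\subsection{The assembly map}

\begin{proof}[The proof of Theorem B]
Put $m=2r+1$ and $Y=\tau_{>m}\BB(\pi)$. By Lemma \ref{lem:section}, it suffices to prove that the restricted assembly map $Y\wedge\LL^h(R)\to\LL^h(R\pi)$ is naturally divisible by $2^r$, for $R=R_5$ and $R=R_{-3}$.

Since $\Xi$ is natural, it commutes with assembly. So the composite of our map with $\LL^h(R\pi)\to(\tau_{\leq m}\KK(R\pi))^{tC_2}$ is
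$$Y\wedge\LL^h(R)\to Y\wedge\KK(R)^{tC_2}\to(Y\wedge\KK(R))^{tC_2}\to(\tau_{\leq m}\KK(R\pi))^{tC_2},$$
where the last arrow is induced by the $K$-theory assembly map. The spectrum $Y\wedge\KK(R)$ is $m$-connected. Its map to $\tau_{\leq m}\KK(R\pi)$ therefore has an essentially unique null-homotopy, which is equivariant and natural. This gives a natural factorization
$$Y\wedge\LL^h(R)\to F_m(R\pi)\to F'(R\pi)\to\LL^h(R\pi).$$

By Proposition \ref{prop:arith}, the middle map is determined by two components. The first factors through $F_3(\F_p\pi)\to F_1(\F_p\pi)$, so it is naturally null by Lemma \ref{lem:finite}. The second has zero target if $D=5$. If $D=-3$ it factors through $F_m(\C\pi)\to F_1(\C\pi)$, so it is naturally divisible by $2^r$ by Lemma \ref{lem:infinite}. This proves the first statement.

For the second, take $r=1$. Multiplication by $2$ is null on $H\F_2$. So the Arf assembly map is naturally null on $\tau_{>3}\BB(\pi)\wedge\Sigma^2H\F_2$, and factors through the cofibre.
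\end{proof}

\begin{proof}[The proof of Theorem C]
Let $X$ be a contractible $G$-CW complex of dimension $d$ with finite stabilizers. A spectrum $\Psi(\pi)$ which is natural in finite groups gives a functor $G/\pi\mapsto\Psi(\pi)$ on proper orbits, by evaluation on the groupoids $(G/\pi)_{hG}\simeq B\pi$. Let $\Psi[X]$ be the associated equivariant homology spectrum of $X$ \cite{DL}. This construction preserves cofibre sequences in $\Psi$. The skeleta of $X$ filter $\Psi[X]$, and the quotients are wedges of spectra $\Sigma^i\Psi(\pi)$ with $0\leq i\leq d$.

We have $\BB[X]=\Sigma^\infty(X_{hG})_+\simeq\BB(G)$. By naturality, $A^h_G$ factors as
$$\BB[X]\wedge\LL\to\LL^h(\Z-)[X]\to\LL^h(\Z G).$$
Put $m=2r+1$. By Theorem B, the restriction of the first map to $(\tau_{>m}\BB)[X]\wedge\LL$ is divisible by $2^r$. In the cofibre sequence
$$(\tau_{>m}\BB)[X]\to\BB(G)\to(\tau_{\leq m}\BB)[X],$$
the last term has no homotopy above degree $d+m$, by the skeletal filtration. Hence the map $\tau_{>d+m}\BB(G)\to\BB(G)$ lifts to $(\tau_{>m}\BB)[X]$. This proves the first statement, and the second follows as before.
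\end{proof}

\begin{proof}[The proof of Corollary D]
A stable framing of $P$ gives a class $[P]\in\pi_n\BB(G)$. By the product formula, the obstruction in (i) is the image of $[P]$ under the Arf assembly map. It is zero because $\pi_n\tau_{\leq d+3}\BB(G)=0$. Nothing is lost by localizing, since the obstruction is killed by $2$.

For (ii) and (iii) we use the Brown--Gitler spectra $B(k)\to H\F_2$ of \cite{BG}, and their integral versions $B_1(k)\to H\widehat\Z_2$ from \cite{Shi}, \cite{GJM}. Both maps are surjective on the $q$-th reduced homology of every pointed space, for $q\leq2k+1$. The mod $2$ cohomology of each spectrum is a quotient of $\mathcal A/\mathcal A\{\chi Sq^i:i>k\}$, where $\mathcal A$ is the Steenrod algebra. So each is the $2$-completion of a finite spectrum of dimension at most $2k-\alpha(k)$. For $k=\lfloor q/2\rfloor$ this bound equals $q-\alpha(q)$.

Take $q=j$. Every $x\in H_j(G;\F_2)$ lifts to $\pi_j(\BB(G)\wedge B(k))$. If $\alpha(j)>d+3$, then
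$$\pi_j\bigl((\tau_{\leq d+3}\BB(G))\wedge B(k)\bigr)=0$$
for dimension reasons. So $x$ maps to zero in $H_j(\tau_{\leq d+3}\BB(G);\F_2)$, and (ii) follows from Theorem C.

For (iii), put $m=d+2r+1$. An element $x\in H_j(G;\Z_{(2)})$ killed by $2^r$ is the Bockstein of a class
$$x'\in H_{j+1}(G;\Z/2^r)\cong\widetilde H_{j+2}\bigl(BG_+\wedge(S^1\cup_{2^r}D^2);\widehat\Z_2\bigr).$$
We have $\alpha(j+2)>m+2$. The same argument, with $B_1(k)$ and $q=j+2$, shows that $x'$ maps to zero in $H_{j+1}(\tau_{\leq m}\BB(G);\Z/2^r)$. Lifting $x'$ and taking the Bockstein, we lift $x$ to an element of $H_j(\tau_{>m}\BB(G);\Z_{(2)})$ which is killed by $2^r$. Theorem C now gives $\cI^h_j(x)=0$.

Finally, suppose that $X$ is a complex as in Theorem A, and that the $2$-parts of the orders of its stabilizers divide $2^e$. By the equivariant homology spectral sequence, $H_j(G;\Z_{(2)})$ is killed by $2^{e(\dim X+1)}$ for $j>\dim X$. The last assertion therefore follows from (iii).
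\end{proof}

\section{A virtually free group with infinite ooze}

Let $N=2^e$, and let $G=G_e=\pi*_\mu\pi$ be the group of Theorem E. The centre $\mu\cong\Z/N$ is also the commutator subgroup of $\pi$, and $Q=\pi/\mu\cong(\Z/N)^2$.

\begin{lemma}\label{lem:dies}
If $k$ is odd, then $H_{2k-1}(\mu;\Z)\to H_{2k-1}(\pi;\Z)$ is zero.
\end{lemma}

\begin{proof}
By duality, we must show that the restriction $H^{2k}(\pi;\Z)\to H^{2k}(\mu;\Z)$ is zero. We have $H^*(\mu;\Z)=\Z[u]/(Nu)$ with $|u|=2$, so $E_2=E_3$ in the Lyndon--Hochschild--Serre spectral sequence. No non-trivial character of $\mu$ extends to $\pi$. Hence $d_3u\in H^3(Q;\Z)$ has order $N$, which settles the case $k=1$.

For $k>1$ we have $E_3^{3,2k-2}=H^3(Q;\Z/N)$. The group $H^3(Q;\Z)$ is killed by $N$, so it injects into $H^3(Q;\Z/N)$. As $k$ is odd, $d_3(u^k)=ku^{k-1}d_3u$ has order $N$. Thus $E_\infty^{0,2k}=0$.
\end{proof}

For a finite group $\rho$, let $a_\rho$ be the composite
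$$a_\rho\colon B\rho_+\wedge H\to B\rho_+\wedge\LL\to\LL^h(\Z\rho)\to\LL^p(\C\rho).$$
The homotopy groups of the target are the localized complex representation ring $R_\C(\rho)_{(2)}$ in even degrees, and zero in odd degrees. The next lemma is a form of the classical calculation of $\rho$-invariants of lens spaces.

\begin{lemma}\label{lem:rho}
If $k\geq1$ and $\alpha(k)\leq e-4$, then $a_\mu$ induces a non-zero map
$$H_{2k}(\mu;\Q/\Z)\to\pi_{2k}(\LL^p(\C\mu);\Q/\Z).$$
\end{lemma}

\begin{proof}
Choose a faithful character $\mu\subset U(1)$. Compose $a_\mu$ with the induced map $\LL^p(\C\mu)\to\LL^h(\C)$, and then with $\Xi\colon\LL^h(\C)\to T$. Let $\iota\colon H\to T$ be the corresponding composite for the trivial group. Then $\iota(1)=8$, the signature of $E_8$.

Since $\Xi$ commutes with assembly, our composite is the product of $\iota$ with the class of the flat unitary line bundle in $ku^0(B\mu)$. Using the Hopf bundle, it therefore extends to a map
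$$BU(1)_+\wedge H\to T.$$
Both of these spectra have torsion-free homotopy groups, concentrated in even degrees. So the map on $\pi_{2k}$ may be computed rationally, by the Chern character. It sends a generator of $H_{2k}(BU(1))$ to $\pm8\beta^k/k!$. By \eqref{eq:tate}, this is $\pm8\cdot2^k/k!$ times a generator of $\pi_{2k}T$. This coefficient has $2$-adic valuation $3+\alpha(k)$.

The group $H_{2k}(\mu;\Q/\Z)$ maps onto the subgroup of order $2^e$ in $H_{2k}(BU(1);\Q/\Z)$. As $3+\alpha(k)<e$, its image in $\pi_{2k}(T;\Q/\Z)$ is non-zero.
\end{proof}

\begin{proof}[The proof of Theorem E]
Let $x$ generate $H_{2k-1}(\mu;\Z)$. By Lemma \ref{lem:dies}, it is the Mayer--Vietoris boundary of a class $y\in H_{2k}(G;\Z_{(2)})$. Suppose that $\cI^h_{2k}(y)=0$.

Let $X$ be the Bass--Serre tree of $G$, which is a classifying space for proper actions. The group $G$ is hyperbolic, and the complex group algebras of finite groups have no negative $K$-theory. By Rosenthal--Sch\"utz \cite{RS}, the map
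$$\pi_*\bigl(\LL^p(\C-)[X]\bigr)\to L^{\langle-\infty\rangle}_*(\C G)$$
is therefore injective. So $y$ already maps to zero in its source.

Let $\Psi(\rho)$ be the homotopy fibre of $a_\rho$. Then $y$ lifts to $\pi_{2k}\Psi[X]$. The Mayer--Vietoris boundary of a lift is an element $z\in\pi_{2k-1}\Psi(\mu)$ which maps to $x$ in $H_{2k-1}(\mu;\Z)$, and to zero in $\pi_{2k-1}\Psi(\pi)$.

For any finite group $\rho$ we have a natural isomorphism
$$\pi_{2k-1}\Psi(\rho)\otimes\Q\cong R_\C(\rho)\otimes\Q,$$
since $k>0$. Induction $R_\C(\mu)\to R_\C(\pi)$ is injective, because $\mu$ is central. It follows that $z$ is a torsion element. Hence $z$ is the Bockstein of a class in $\pi_{2k}(\Psi(\mu);\Q/\Z)$. The image of this class in $H_{2k}(\mu;\Q/\Z)$ has Bockstein $x$, so it is a generator. It is also killed by $a_\mu$, since it comes from the fibre. This contradicts Lemma \ref{lem:rho}, and so $\cI^h_{2k}(y)\neq0$.

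For the last statement take $e=6$ and $k=2^{l-1}+1$, and note that $\cI^h_j$ factors through $\cI^s_j$.
\end{proof}

\begin{question}
Our methods leave two points open.
\begin{enumerate}
\item Do Theorems B and C hold for surgery up to simple homotopy equivalence? The proof of Theorem B uses Proposition \ref{prop:arith}, in which $SK_1$ has been divided out.
\item Can the bound $d+3$ in Theorem C be lowered to $\max\{3,d+1\}$?
\end{enumerate}
\end{question}

\end{document}
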